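\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{{\cal M}}
\newcommand{\T}{{\cal T}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}

\begin{document}
\sloppy
\centerline{\large\bf Modulated Inflation and the Complete Set of}
\vskip 2mm
\centerline{\large\bf Constraints on Local Non-Gaussianity}
\vskip 1 truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which local non-Gaussianity can be produced by modulating the inflaton velocity. With moduli in the inflaton kinetic term, $\delta N$ between two flat boundaries can be made an arbitrary function of the moduli, without a slow-roll approximation. For every $n$ we then characterize the tree-level correlators of up to $n$ points that any $\delta N$ model can produce. A matrix of non-linearity parameters, indexed by rooted trees with at most $n/2$ vertices, must be positive semidefinite and, if singular, must obey a compatibility condition. These conditions are sufficient, and the rank of the matrix is the least number of light fields. The known Cauchy--Schwarz inequalities are its $2\times2$ principal minors, and they are already insufficient at six points. We also find the sharp bound on the inflaton's share of the power, and show that local correlators violating positivity cannot belong to any random field over a wide range of scales.
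\end{abstract}
\newpage

\section{Introduction}

In the $\delta N$ formalism \cite{deltaN}, the curvature perturbation $\zeta$ measures how much more one patch expands than another. A patch may gain e-foldings by starting further up the potential, by stopping further down, or by moving more slowly. The last possibility is Matsuda's modulated inflation \cite{Matsuda}. For an inflaton kinetic term multiplied by a function $\omega(\M)$ of a light modulus, he found $\delta N\simeq N\omega'\delta\M/\omega$ in slow roll. He also argued that a modulated velocity can generate $\zeta$ when the starting and finishing lines are flat, and can add large non-Gaussianity to the ordinary perturbation. Exact backgrounds with a frozen modulus, and their $f_{NL}$, were later found in Ref.~\cite{orbital}. Linear modes and bispectra are now known even at strong mixing \cite{strong}.

These works compute the correlators of a given model. We ask the converse question: which correlators can be obtained, and how many moduli are needed?

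Several necessary conditions are known. The first is the Suyama--Yamaguchi inequality $\tau_{NL}\ge(6f_{NL}/5)^2$ \cite{SYam}. Lin and Wang found two six-point analogues \cite{LinWang}. Suyama and Yokoyama constructed Cauchy--Schwarz inequalities at every even order and presented them as the full set \cite{SYok}. Related bounds follow from soft limits \cite{soft}, and the equalities that hold for one field have been studied at all orders \cite{NF}. To our knowledge, no necessary and sufficient conditions have been given beyond the trispectrum.

We give such conditions at every order, together with the minimal number of fields (Theorem 1). We then determine what can be added to the inflaton perturbation (Theorem 2), and show that the positivity condition does not depend on the $\delta N$ formalism (Theorem 3). As in Refs.~\cite{SYam,SYok}, the correlators of a $\delta N$ model are taken at tree level, with Gaussian field fluctuations on the initial slice. We set $M_p=1$.

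\subsection{Exact modulation of the velocity}

Consider Einstein gravity with the matter Lagrangian
\begin{equation}
\label{model}
{\cal L}=-\frac12\omega(\phi,\M)(\nabla\phi)^2-\frac12\sum_{i=1}^D(\nabla\M_i)^2-V,
\qquad V=3W^2-\frac{2W'^2}{\omega},
\end{equation}
where $W(\phi)$, $W'(\phi)$ and $\omega$ are positive. This is the Hamilton--Jacobi potential \cite{SB} used in Ref.~\cite{orbital}, except that $\omega$ may also depend on $\phi$. With $\Delta\equiv\omega\dot\phi+2W'$, the two Friedmann equations and the moduli equations become
\begin{align}
3(H^2-W^2)&=\frac{\Delta(\Delta-4W')}{2\omega}+\frac12|\dot\M|^2,\label{f1}\\
\frac{d}{dt}(H-W)&=-\frac32(H^2-W^2)-\frac{\Delta^2}{4\omega}-\frac14|\dot\M|^2,\label{f2}\\
\ddot\M_i+3H\dot\M_i&=\frac{\Delta(\Delta-4W')}{2\omega}\,\partial_i\ln\omega .\label{f3}
\end{align}
The inflaton equation follows from these when $\dot\phi\ne0$. For every constant value of $\M$ there is therefore an exact solution
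\begin{equation}
\label{sol}
H=W(\phi),\qquad \dot\phi=-\frac{2W'}{\omega(\phi,\M)},\qquad
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{2W'^2}{\omega W^2}.
\end{equation}

This family is a linear attractor. To first order in $h=H-W$, $\Delta$ and $\dot\M$, Eq.~(\ref{f2}) gives $h\propto a^{-3}$. Equations (\ref{f1}) and (\ref{f3}) then give
\begin{equation}
\frac{\Delta}{2W'}=-\frac{3h}{\epsilon H},\qquad
\frac{d}{dN}(a^3\dot\M_i)=6\,a^3h\,\partial_i\ln\omega .
\end{equation}
If $\partial_i\ln\omega$ is bounded, $\dot\M$ decays at least as fast as $Na^{-3}$. The velocity mismatch decays as $(\epsilon Ha^3)^{-1}$.

Let the observed scales be outside the horizon at $\phi_*$, and let inflation end at $\phi_e<\phi_*$. We choose
\begin{equation}
\omega=1+b(\phi)F(\M),\qquad \int_{\phi_e}^{\phi_*}b\,\frac{W}{2W'}\,d\phi=1,
\end{equation}
where $b\ge0$ is smooth and supported strictly between $\phi_e$ and $\phi_*$. Equation (\ref{sol}) integrates to
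\begin{equation}
\label{exact}
N=\int_{\phi_e}^{\phi_*}\frac{\omega W}{2W'}\,d\phi=N_0(\phi_*)+F(\M),
\end{equation}
where $N_0$ is the unmodulated number of e-foldings. This holds to all orders in $\M$. Both boundaries are flat, because outside the support of $b$ the moduli are free massless fields that affect neither $H$ nor $\dot\phi$.

The function $F$ is restricted only by $\omega>0$ and $\epsilon<1$. If the modulation lasts more than two e-foldings, we may take $b\le1/2$. Any smooth $F$ with $|F|\le1$ is then allowed, provided the unmodulated $\epsilon$ is below $1/2$. In particular, any polynomial vanishing at the background value of $\M$ can be used, after cutting it off outside a neighbourhood of that value.

\subsection{Non-linearity parameters and rooted trees}

Let $\zeta=N(\chi)-\langle N\rangle$, where $\chi^1,\dots,\chi^D$ are independent Gaussian fields with a common spectrum $P(k)$. At leading order in $P$, the connected correlators are \cite{trees}
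\begin{equation}
\label{tree}
\langle\zeta_{\bk_1}\cdots\zeta_{\bk_j}\rangle_c
=(2\pi)^3\delta\Big(\sum_i\bk_i\Big)\sum_\Gamma t(\Gamma)\prod_{e\in\Gamma}P(p_e).
\end{equation}
Here $\Gamma$ runs over the trees with vertices $1,\dots,j$, and $\bp_e$ is the total momentum on one side of the edge $e$. The number $t(\Gamma)$ is obtained by placing the derivative $N_{a_1\cdots a_d}$ at each vertex of degree $d$ and contracting indices along the edges. It depends only on the unlabelled tree. Different trees give different shapes \cite{trees}, so the correlators determine $t$ (see also Lemma 1).

We write $t_2=N_aN_a$. In the usual normalization $t_2=1$, the next parameters are $f_3=6f_{NL}/5$, $\tau_4=\tau_{NL}$ and $g_4=54g_{NL}/25$.

By \emph{parameters up to order $n$} we mean any real function $t$ on the unlabelled trees with $2,\dots,n$ vertices. They are \emph{realized by $D$ fields} if they arise as above from a smooth function $N$ of $D$ variables. From now on,
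\begin{equation}
m=\lfloor n/2\rfloor .
\end{equation}

Cutting an edge leaves two rooted trees. We write $|T|$ for the number of vertices of a rooted tree $T$, and $\bullet$ for the single vertex. Attaching the roots of $T_1,\dots,T_d$ to a new root gives $[T_1,\dots,T_d]$, with $[\;]=\bullet$. Joining two roots by an edge gives the unrooted tree $T\bowtie S$. Once the root is forgotten,
\begin{equation}
\label{graft}
[T_1,T_2,\dots,T_d]=T_1\bowtie[T_2,\dots,T_d].
\end{equation}

Let $\T_j$ be the real vector space spanned by the rooted trees with at most $j$ vertices. We extend these operations multilinearly and define
\begin{equation}
G(T,S)=t(T\bowtie S),\qquad |T|+|S|\le n .
\end{equation}
Its restriction to $\T_m$ is a symmetric matrix $G_m$. The size of this matrix is $D_m=\dim\T_m=1,2,4,8,17,37,\dots$ for $m=1,2,3,\dots$.

\section{Pure case}

Suppose first that the inflaton fluctuation is negligible. By Eq.~(\ref{exact}), $\zeta=F-\langle F\rangle$, and $F$ can have any Taylor coefficients. Modulated inflation with $D$ moduli thus gives exactly the parameters that can be realized by $D$ fields.

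\begin{theorem}
Parameters $t$ up to order $n\ge2$ can be realized if and only if the following conditions hold.
\begin{itemize}
\item[(P)] The matrix $G_m$ is positive semidefinite.
\item[(Z)] If $j\le m$, $u\in\T_j$ and $G(u,u)=0$, then $G(u,S)=0$ for every rooted tree $S$ with $|S|\le n-j$.
\end{itemize}
When they hold, the least number of fields is ${\rm rank}\,G_m$, and $N$ can be taken to be a polynomial of degree at most $n-1$.
\end{theorem}

The quotient construction in the proof is familiar from moment problems. Condition (Z) is analogous to the recursiveness condition of Curto and Fialkow \cite{CF}, and a Hankel rank also counts the states of a weighted tree automaton \cite{BL}. Szegedy characterized real tensor contractions by positivity when their values on \emph{all} graphs are given \cite{Szegedy}. Here only finitely many trees are given. The main point is that branches of at most half the maximal size are enough to reconstruct a model.

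\begin{proof}
\emph{Necessity.} Given $N$, associate a vector in $\mathbb R^D$ with each rooted tree by
\begin{equation}
\label{v}
v_\bullet^a=N_a,\qquad
v^a_{[T_1,\dots,T_d]}=N_{ab_1\cdots b_d}\,v_{T_1}^{b_1}\cdots v_{T_d}^{b_d},
\end{equation}
and extend linearly. Then $G(T,S)=v_T\cdot v_S$. Hence $G_m$ is positive semidefinite and has rank at most $D$. If $G(u,u)=0$, then $v_u=0$, which gives (Z).

\emph{The field space.} Assume (P) and (Z), and let $K\subset\T_m$ be the kernel of $G_m$. The quotient $E=\T_m/K$, with inner product $G$, is a Euclidean space of dimension ${\rm rank}\,G_m$. We take it as the field space and write $\bar T$ for the class of $T$.

Build a basis of $\T_m$ in stages $j=1,\dots,m$. At stage $j$, first add vectors that extend the basis of $K\cap\T_{j-1}$ to a basis of $K\cap\T_j$. They are independent modulo $\T_{j-1}$, since a combination lying in $\T_{j-1}$ lies in $K\cap\T_{j-1}$. Then complete the basis of $\T_j$. Give weight $j$ to all vectors added at this stage. The basis vectors in $K$ span $K$, and each tree $T$ is a combination of basis vectors of weight at most $|T|$.

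\emph{The derivatives of $N$.} For $1\le d\le n-1$, define a symmetric $d$-linear form on $\T_m$ by its values on basis vectors:
\begin{equation}
\Phi_d(u_1,\dots,u_d)=
\begin{cases}
t([u_1,\dots,u_d])&\text{if the weights sum to at most }n-1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Suppose that $u_1\in K$ has weight $j$. In the first case $[u_2,\dots,u_d]$ lies in $\T_{n-j}$, so Eq.~(\ref{graft}) and (Z) give
\[
\Phi_d(u_1,\dots,u_d)=G(u_1,[u_2,\dots,u_d])=0 .
\]
In the second case the value is zero by definition. By symmetry, $\Phi_d$ vanishes whenever any argument is in $K$, and so defines a form on $E$. Expanding trees in the basis gives
\begin{equation}
\label{Phi}
\Phi_d(\bar T_1,\dots,\bar T_d)=t([T_1,\dots,T_d])
\quad\text{if }\ |T_i|\le m,\ \ \sum_i|T_i|\le n-1 .
\end{equation}
We set
\begin{equation}
\label{poly}
N(\chi)=\sum_{d=1}^{n-1}\frac1{d!}\,\Phi_d(\chi,\dots,\chi),\qquad\chi\in E .
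\end{equation}

\emph{Small branches.} For this $N$ we claim that $v_T=\bar T$ whenever $|T|\le m$. Let $T=[T_1,\dots,T_d]$, with $d=0$ allowed, and assume the claim for the $T_i$. If $|S|\le m$, then $|S|+\sum_i|T_i|\le2m-1\le n-1$. Equations (\ref{v}), (\ref{Phi}) and (\ref{graft}) give
\begin{equation}
\bar S\cdot v_T=\Phi_{d+1}(\bar S,\bar T_1,\dots,\bar T_d)=t(S\bowtie T)=\bar S\cdot\bar T .
\end{equation}
The classes $\bar S$ span $E$, so the claim follows by induction.

\emph{All trees.} Let $U$ be an unrooted tree with $2\le|U|\le n$. It has a centroid, that is, a vertex whose branches each have at most $|U|/2$ vertices. Indeed, choose a vertex whose largest branch is as small as possible. If that branch had more than $|U|/2$ vertices, moving one step into it would give a vertex with a smaller largest branch.

Rooted at a centroid, $U=[T_1,\dots,T_d]$ with every $|T_i|\le m$. The parameter that the model (\ref{poly}) assigns to $U$ is therefore
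\[
\Phi_d(v_{T_1},\dots,v_{T_d})=\Phi_d(\bar T_1,\dots,\bar T_d)=t(U),
\]
by Eq.~(\ref{Phi}).
\end{proof}

\begin{corollary}
Every realizable set of parameters up to order $n$ can be realized by $D_m$ fields. If $G_m$ is positive definite, the parameters are realizable and require $D_m$ fields. Such parameters exist for every $n$, and every $t$ satisfying (P) is a limit of them.
\end{corollary}

\begin{proof}
The first two statements follow from Theorem 1, since (Z) is automatic when $G_m$ is positive definite.

A tree has at most one edge that divides it into equal halves. Hence, for $|T|=j$, the parameter $t(T\bowtie T)$ occurs in $G_j$ only at the diagonal entry $(T,T)$. If $G_{j-1}$ is positive definite, taking these entries large makes $G_j$ positive definite. Induction gives parameters $t^\circ$ with $t^\circ_2=1$ and positive definite $G_m$. If $t$ satisfies (P), then $(t+st^\circ)/(1+s)$ has positive definite $G_m$ for every $s>0$, and it tends to $t$ as $s\to0$.
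\end{proof}

Thus two fields reproduce any $\delta N$ model through the five-point function, and four fields do so through the seven-point function. The required number grows as $(2.955\ldots)^m m^{-3/2}$, by Otter's count of rooted trees \cite{Otter}.

Let us write out the six-point case. In the notation of Ref.~\cite{SYok}, with $t_2=1$ and the basis $\bullet$, $[\bullet]$, $[[\bullet]]$, $[\bullet,\bullet]$,
\begin{equation}
G_3=\begin{pmatrix}
1&f_3&\tau_4&g_4\\
f_3&\tau_4&f_5^{(1)}&f_5^{(2)}\\
\tau_4&f_5^{(1)}&\tau_6^{(1)}&g_6^{(1)}\\
g_4&f_5^{(2)}&g_6^{(1)}&\tau_6^{(2)}
\end{pmatrix}.
\end{equation}
Each entry is the scalar product of two of the vectors $N_a$, $N_{ab}N_b$, $N_{ab}N_{bc}N_c$ and $N_{abc}N_bN_c$. The six inequalities of Ref.~\cite{SYok} at this order state that the $2\times2$ principal minors are non-negative. Condition (P) also requires
\begin{align}
(\tau_4-f_3^2)(\tau_6^{(1)}-\tau_4^2)&\ge(f_5^{(1)}-f_3\tau_4)^2,\label{new}\\
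(\tau_4-f_3^2)(\tau_6^{(2)}-g_4^2)&\ge(f_5^{(2)}-f_3g_4)^2,\\
(\tau_6^{(1)}-\tau_4^2)(\tau_6^{(2)}-g_4^2)&\ge(g_6^{(1)}-\tau_4g_4)^2,
\end{align}
and $\det G_3\ge0$. These do not follow from the earlier list. For example, take
\begin{equation}
f_3=g_4=f_5^{(2)}=g_6^{(1)}=0,\qquad
\tau_4=f_5^{(1)}=\tau_6^{(2)}=1,\qquad \tau_6^{(1)}=\tfrac32 .
\end{equation}
All six earlier inequalities hold strictly, but Eq.~(\ref{new}) would require $1/2\ge1$.

Condition (Z) matters only on the boundary of the allowed region. For $n=5$ it says that $\tau_4=f_3^2$ forces the single-field relations $f_5^{(1)}=f_3^3$ and $f_5^{(2)}=f_3g_4$.

\section{Adding non-Gaussianity to the inflaton perturbation}

We now keep the inflaton fluctuation and ask what can be added to it after horizon crossing.

Before the modulation begins, take $W\propto e^{\sqrt{\epsilon/2}\,\phi}$ with small constant $\epsilon$. Then $N_0=\phi_*/\sqrt{2\epsilon}+{\rm const}$. On flat slices, $\delta\phi$ and the $\delta\M_i$ obey the same linear equation, so they are independent and have a common spectrum $P_*$.\footnote{At this stage the moduli interact only gravitationally. As usual, we neglect the slow-roll suppressed non-Gaussianity present at horizon crossing \cite{intrinsic}.}

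Let $\rho$ be the fraction of the total spectrum $P$ due to the inflaton, so that $P_*=2\epsilon\rho P$. Write $\delta\phi=\sqrt{2\epsilon\rho}\,\chi^0$ and $\delta\M_i=\sqrt{2\epsilon\rho}\,\chi^i$. Each $\chi$ has spectrum $P$, and Eq.~(\ref{exact}) becomes
\begin{equation}
\label{add}
\zeta=\sqrt\rho\,\chi^0+F-\langle F\rangle,
\end{equation}
where $F$ is now regarded as a function of $\chi^1,\dots,\chi^D$.

Given parameters $t$ with $t_2=1$, let $t^\rho$ be the same parameters with $t_2$ replaced by $1-\rho$. Their matrix is $G_m-\rho\Pi$, where $\Pi$ has a single non-zero entry, equal to one, at $(\bullet,\bullet)$.

\begin{theorem}
Let $0<\rho<1$. The modulated model with $D$ moduli can produce the parameters $t$ up to order $n$, with inflaton fraction $\rho$, if and only if $t^\rho$ satisfies (P) and (Z) and $D\ge{\rm rank}(G_m-\rho\Pi)$.

Suppose that $G_m$ is positive definite, and put
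\begin{equation}
\rho_m=\frac1{(G_m^{-1})_{\bullet\bullet}} .
\end{equation}
Every $\rho<\rho_m$ is attained with $D_m$ moduli, and no $\rho>\rho_m$ is attained. If $n=2m\ge4$ and $\rho_m<\rho_{m-1}$, then $\rho=\rho_m$ is attained with $D_m-1$ moduli. Counting the inflaton, this is the least number of fields in any $\delta N$ model.
\end{theorem}

\begin{proof}
The first term in Eq.~(\ref{add}) is Gaussian and independent of $F$. It contributes $\rho$ to $t_2$ and nothing to the other parameters. The model therefore gives $t$ exactly when $F$ realizes $t^\rho$. The first statement follows from Theorem 1, with $F$ equal to the polynomial (\ref{poly}) near the origin.

Let $u_\bullet$ be the coefficient of $\bullet$ in $u$. For positive definite $G_m$,
\begin{equation}
\label{min}
\rho_m=\min\{G(u,u):\ u\in\T_m,\ u_\bullet=1\},
\end{equation}
and the minimizer $u^*$ is unique. The quadratic form of $t^\rho$ is $G(u,u)-\rho u_\bullet^2$. It is positive definite for $\rho<\rho_m$, and negative at $u^*$ for $\rho>\rho_m$.

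At $\rho=\rho_m$ the form is semidefinite, with kernel spanned by $u^*$. If $\rho_m<\rho_{m-1}$, then $u^*\notin\T_{m-1}$, so (Z) needs to be checked only for $j=m$. For $n=2m$ it asks that $u^*$ be orthogonal to $\T_m$ in this form, which is true. The rank is $D_m-1$, and minimality follows from Corollary 1.
\end{proof}

The necessity argument applies to any $\delta N$ model with an independent Gaussian component. The first bound,
\begin{equation}
\rho\le\rho_2=1-\frac{(6f_{NL}/5)^2}{\tau_{NL}},
\end{equation}
is saturated by the familiar models with an inflaton and one other source \cite{STYY}. By Eq.~(\ref{min}), each further even order can only lower the bound. For instance,
\begin{equation}
\rho_3\le\min\left\{1-\frac{\tau_4^2}{\tau_6^{(1)}},\ 1-\frac{g_4^2}{\tau_6^{(2)}}\right\},
\end{equation}
which restricts the inflaton even when $f_{NL}=0$. Since the tensor-to-scalar ratio is $r=8P_*/P=16\epsilon\rho$, the model obeys the sharp bound $r\le16\epsilon\rho_m$.

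\section{Other sources of the perturbation}

Could a mechanism outside the $\delta N$ formalism give the shapes (\ref{tree}) while violating (P)? For the trispectrum this is excluded by considering the variance of a composite field at small momentum $q$ \cite{soft}. At higher orders the leading term in $q$ is not enough. At $q=0$ the shape of a branch does not depend on its root. With three vertices, for example, that limit tests only the combination $2[[\bullet]]+[\bullet,\bullet]$.

The term linear in $q$ does distinguish the roots. It can be used because $q^2P(q)$ still diverges as $q\to0$. We consider a scale-invariant spectrum with an infrared cutoff, in units where the largest wavenumber is one:
\begin{equation}
\label{cut}
P(k)=\frac{A}{\max(k,k_0)^3},\qquad 0<A\le1,\qquad 0<k_0<\tfrac12 .
\end{equation}

\begin{theorem}
Suppose that $G_m$ has a negative eigenvalue. There is a constant $c>0$, depending only on $t$ and $m$, with the following property. If
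\begin{equation}
\label{range}
k_0\ln^{2m}(1/k_0)<cA^{m-1},
\end{equation}
then no real, statistically homogeneous random field of zero mean has the connected correlators (\ref{tree}), with spectrum (\ref{cut}), for all $j\le2m$ and all $k_i\le1$.
\end{theorem}

For small $A$, condition (\ref{range}) holds with $k_0=A^m$. The obstruction thus appears while $A\ln(1/k_0)$ is still small. We first need the following independence property.

\begin{lemma}
On any open subset of $\sum_{i=1}^j\bk_i=0$, the functions $\Psi_\Gamma=\prod_{e\in\Gamma}p_e^{-3}$ of distinct labelled trees are linearly independent over the rational functions of the momenta.
\end{lemma}

\begin{proof}
Each edge splits the labels into a set $I$ and its complement. These splits determine $\Gamma$, since two vertices are adjacent exactly when one split separates them.

The polynomials $Q_I=(\sum_{i\in I}\bk_i)^2$ are quadratic forms of rank three, hence irreducible over $\mathbb C$. Those of different splits are not proportional. Continue analytically along a small loop around a generic point of $Q_I=0$. This changes the sign of $\Psi_\Gamma$ if $I$ is a split of $\Gamma$. It leaves the other $\Psi_\Gamma$ and all rational functions unchanged. Distinct trees thus have distinct sets of eigenvalues under these continuations. Projecting a linear relation onto each joint eigenspace shows that every coefficient vanishes.
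\end{proof}

\begin{proof}[Proof of Theorem 3]
Choose $u=\sum_Tu_TT\in\T_m$ with $G(u,u)<0$. Let $\bq$ have fixed direction and length $k_0$. Taking $c$ small makes $k_0$ as small as needed. The constants below are independent of $A$ and $k_0$.

\emph{Weights that select a rooted tree.} For $2\le j\le m$, let $(\bk_1,\dots,\bk_{j-1})$ range over a small ball $B_j$, and set $\bk_j=\bq-\sum_{i<j}\bk_i$. Choose $B_j$ so that, for small $q$, all $k_i<1$ and every sum over a non-empty proper subset of the momenta has length at least a constant $c_0>0$.

For a labelled tree $\Gamma$ with root $\nu$, let $\Psi_{\Gamma,\nu}$ be the product over edges of the inverse cubed length of the momentum on the side away from $\nu$. Let $\bp_e$ be the momentum on the side away from the vertex $j$. The $\bp_e$ are independent variables and do not involve $\bq$. Moving the root from $j$ to $\nu$ replaces $\bp_e$ by $\bq-\bp_e$ along the path between them. Hence
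\begin{equation}
\Psi_{\Gamma,\nu}=\Psi_\Gamma\left[1+3\sum_{e\in{\rm path}(j,\nu)}\frac{\bq\cdot\bp_e}{p_e^2}+O(q^2)\right].
\end{equation}

As $k_0\to0$, the functions $\Psi_{\Gamma,j}$ and $(\Psi_{\Gamma,\nu}-\Psi_{\Gamma,j})/k_0$, with $\nu\ne j$, converge uniformly on $B_j$. Their limits are linearly independent. To see this, Lemma 1 first separates the different $\Gamma$. For fixed $\Gamma$, the functions $1$ and $\hat\bq\cdot\bp_e/p_e^2$ are independent, and the $j-1$ path sums are an invertible triangular combination of the $j-1$ edge terms.

The Gram matrix of these functions, taken with a fixed smooth bump in $B_j$, therefore has a bounded inverse for small $k_0$. Using the dual basis, we obtain a smooth real weight $w_j$ supported in $B_j$, with
\begin{equation}
\label{w}
|w_j|\le CA^{1-j}/k_0,
\end{equation}
for which the integrals $A^{j-1}\int w_j\Psi_{\Gamma,\nu}$ take any fixed prescribed values. The measure is $\prod_{i<j}d^3k_i/(2\pi)^3$. We prescribe the values so that their sum over the labelled copies of each rooted tree $T$ is $u_T$.

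\emph{A composite field.} Holding the weights fixed, define
\begin{equation}
{\cal O}_\bq=u_\bullet\zeta_\bq+\sum_{j=2}^m\int w_j\,\zeta_{\bk_1}\cdots\zeta_{\bk_j},\qquad
\langle{\cal O}_\bq{\cal O}^*_{\bq'}\rangle=(2\pi)^3\delta(\bq-\bq')\,{\cal S}(\bq).
\end{equation}
The spectrum ${\cal S}$ is continuous near the chosen $\bq$, because $P$ is bounded and continuous. It must be non-negative there, since it gives the variance of any smearing of ${\cal O}$.

Expand the term with $j$ factors from ${\cal O}$ and $l$ factors from ${\cal O}^*$ into connected correlators, and use Eq.~(\ref{tree}). This gives a sum over forests on $j$ left vertices and $l$ right vertices. A component lying entirely on one side would require a vanishing partial sum or $\bq=0$, so it does not contribute. Every component therefore contains a \emph{crossing} edge, joining left to right.

A forest with exactly one crossing edge consists of two rooted trees joined at their roots by an edge of momentum $\bq$. By the choice of weights, these forests sum to $P(k_0)\,G(u,u)$.

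\emph{The remaining forests.} Consider a forest with at least two crossing edges and with $s$ components, where $1\le s\le m$. Deleting the crossing edges leaves at least three pieces, so one side is divided into at least two. The total momentum of such a piece has length at least $c_0$, and it is carried by the attached crossing edges. Some crossing edge therefore has momentum at least $c_0/2m$.

Use the $j+l-s$ edge momenta as integration variables. They are bounded, and the only remaining constraint is that the crossing momenta sum to $\bq$. Divide the domain according to which crossing edge has momentum at least $c_0/2m$, and solve the constraint for that edge. Its factor of $P$ is at most $CA$. Each other edge contributes at most
\[
\int_{p<C}P(p)\,d^3p\le C'A\ln(1/k_0).
\]
Together with Eq.~(\ref{w}), this bounds the forest by $C''A^{2-s}k_0^{-2}\ln^{2m}(1/k_0)$. There are finitely many forests, so
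\begin{equation}
{\cal S}(\bq)=\frac{A}{k_0^3}\left[G(u,u)+O\!\left(A^{1-m}k_0\ln^{2m}(1/k_0)\right)\right].
\end{equation}
Under condition (\ref{range}) with small enough $c$, this is negative, which is a contradiction.
\end{proof}

\section{Summary}

We have characterized the local non-Gaussianity that a modulated inflaton velocity can generate between flat boundaries. The results hold at every order $n$:
\begin{itemize}
\item Conditions (P) and (Z) are necessary and sufficient for a set of tree-level parameters to come from a $\delta N$ model. They complete the Cauchy--Schwarz inequalities, and the least number of fields is ${\rm rank}\,G_m$.
\item Every set with positive definite $G_m$ is produced by the exactly solvable model (\ref{model}), with any inflaton fraction below the sharp bound $1/(G_m^{-1})_{\bullet\bullet}$.
\item If $G_m$ has a negative eigenvalue, no random field has these local correlators over a sufficiently wide range of scales. All other sets are predictions of modulated inflation or limits of such predictions.
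\end{itemize}
The classification concerns the tree-level shapes (\ref{tree}), with constant parameters. Loop-dominated signals, such as the uncorrelated $\delta\M^2$ term of Ref.~\cite{Matsuda}, can be generated through Eq.~(\ref{exact}) but are not classified here.

\end{document}
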